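\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\KL}[2]{D_{\mathrm{KL}}\left(#1\,\Vert\,#2\right)}

\title{Optimal mixing for anti-ferromagnetic two-spin systems in the whole uniqueness regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Glauber dynamics mixes in $(2/\delta)^{O(1)}\,n\log n$ steps for every anti-ferromagnetic two-spin system $(\beta,\gamma,\lambda)$ that is up-to-$\Delta$-unique with gap $\delta$, on every $n$-vertex graph with maximum degree $\Delta\ge3$ and no isolated edge. The bound does not depend on $\Delta,\beta,\gamma,\lambda$. It improves the theorem of Chen, Feng, Yin and Zhang in two ways:
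\begin{itemize}
\item it covers $\gamma>1$ on irregular graphs, the case they left open;
\item the dependence on $1/\delta$ is polynomial instead of exponential.
\end{itemize}
Their modified log-Sobolev inequality does not extend to this regime with a constant depending only on $\delta$. We prove approximate tensorization of entropy with constant $(2/\delta)^{O(1)}\log(2+\gamma)$, and show that the logarithm is necessary and that the exponent of $1/\delta$ must be at least $4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices. The \emph{two-spin system} on $G$ with parameters $(\beta,\gamma,\lambda)$ has Gibbs distribution
\[
\mu(x)\propto\beta^{m_+(x)}\gamma^{m_-(x)}\lambda^{n_+(x)},\qquad x\in\{-1,+1\}^V,
\]
where $m_\pm(x)$ counts the edges with both ends $\pm1$ and $n_+(x)$ counts the vertices with spin $+1$. We consider \emph{anti-ferromagnetic} systems, normalized so that $0\le\beta\le\gamma$, $\gamma>0$, $\lambda>0$ and $\beta\gamma<1$. Examples are the hardcore model ($\beta=0$, $\gamma=1$) and the anti-ferromagnetic Ising model ($\beta=\gamma<1$).

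Let $P_v$ be the kernel that resamples the spin of $v$ from $\mu$ given all other spins. The \emph{Glauber dynamics} is the chain $P=\frac1n\sum_vP_v$ on the support of $\mu$. Its \emph{mixing time} $T_{\rm mix}(\eps)$ is the least $t$ such that $P^t(x,\cdot)$ is within total variation distance $\eps$ of $\mu$ for every $x$.

For $f\ge0$ let $\Ent_\mu f=\mu[f\log f]-\mu[f]\log\mu[f]$, and let $\Ent_vf$ be the entropy of $f$ given the spins outside $v$. The \emph{modified log-Sobolev (MLS) constant} $\rho^{\rm GD}$ is the infimum of $\langle f,(I-P)\log f\rangle_\mu/\Ent_\mu f$. We say that $\mu$ satisfies \emph{approximate tensorization} with constant $K$ if
\[
\Ent_\mu f\le K\sum_{v}\mu[\Ent_vf]\qquad\text{for all }f\ge0 .
\]
By Jensen's inequality this implies $\rho^{\rm GD}\ge1/(Kn)$.

\subsection{Results for two-spin systems}

\begin{definition}[\cite{LLY13}]
For an integer $d\ge1$, let $\hat x_d$ be the positive fixed point of $F_d(x)=\lambda\big(\frac{\beta x+1}{x+\gamma}\big)^d$. The triple $(\beta,\gamma,\lambda)$ is \emph{$d$-unique with gap $\delta$} if $|F_d'(\hat x_d)|\le1-\delta$. It is \emph{up-to-$\Delta$-unique with gap $\delta$} if this holds for all $1\le d<\Delta$.
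\end{definition}

Chen, Feng, Yin and Zhang \cite{CFYZ22} proved $\rho^{\rm GD}\ge\e^{-O(1/\delta)}/n$ for $(\Delta-1)$-unique systems of maximum degree $\Delta\ge3$, provided that $\gamma\le1$ or $G$ is regular. They asked for optimal mixing in the remaining case, namely up-to-$\Delta$-unique systems with $\gamma>1$ on irregular graphs. We work under the following hypothesis.

\begin{condition}[uniqueness criterion]\label{cond}
The graph $G$ has maximum degree $\Delta\ge3$ and smallest positive degree $\Delta_0$. The triple $(\beta,\gamma,\lambda)$ is $(k-1)$-unique with gap $\delta$ for every integer $k$ with $\max\{2,\Delta_0\}\le k\le\Delta$. If $\gamma>1$, no component of $G$ is a single edge.
\end{condition}

Up-to-$\Delta$-uniqueness implies the uniqueness required here. The hypothesis of \cite{CFYZ22} implies Condition~\ref{cond}, because $|F_d'(\hat x_d)|$ increases with $d$ when $\gamma\le1$ \cite{LLY13,CFYZ22}.

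\begin{theorem}[main theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Suppose Condition~\ref{cond} holds with $\delta\in(0,1)$, and let $K=(2/\delta)^C$.
\begin{enumerate}
\item $T_{\rm mix}(\eps)\le Kn\log(n/\eps)$ for all $\eps\in(0,1/2)$.
\item $\KL{\nu P^t}{\mu}\le K\e^{-t/(Kn)}\KL{\nu}{\mu}$ for all initial distributions $\nu$ and all $t\ge0$.
\item $\mu$ satisfies approximate tensorization with constant $K\log(2+\gamma)$. In particular,
\[
\rho^{\rm GD}\ge\frac{1}{K\log(2+\gamma)\,n}.
\]
If $G$ is regular, the factor $\log(2+\gamma)$ can be omitted.
\end{enumerate}
\end{theorem}

Thus, for every system covered by \cite{CFYZ22}, the MLS constant is at least $(\delta/2)^{O(1)}/n$. The order $n\log n$ in (1) is optimal \cite{HS07}. Since the dependence on $\delta$ is polynomial, we also obtain polynomial mixing at the threshold itself.

\begin{corollary}[critical systems]\label{cor:critical}
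If Condition~\ref{cond} holds with $\delta=0$, then $\rho^{\rm GD}\ge(n(2+\gamma))^{-C}$ for an absolute constant $C$.
\end{corollary}

\subsection{Lower bounds}

One might hope that $\rho^{\rm GD}=\Omega(\delta/n)$ throughout the uniqueness regime. This fails for two separate reasons.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item For $\gamma\ge C$, the triple $(0,\gamma,\gamma^2)$ is $d$-unique with gap $1/2$ for all $d$. Suppose $G$ has a vertex of degree $2$ with exactly one leaf neighbor. Then the approximate tensorization constant is at least $\log_2\gamma$, and
\[
\rho^{\rm GD}\le\frac{C\log\log\gamma}{n\log\gamma}.
\]
\item For an integer $s\ge2$, the triple $(0,s^2,s^6)$ is up-to-$3$-unique with gap $\delta=1/(s+1)$. If a component of $G$ is a cycle of length $2s$, then the spectral gap of $P$ is at most $C\delta^4/n$.
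\end{enumerate}
\end{theorem}

So for fixed $\delta\le1/2$ the worst-case tensorization constant is $\Theta(\log\gamma)$ as $\gamma\to\infty$, and the uniform bounds (1) and (2) of Theorem~\ref{thm:main} cannot come from an MLS inequality. Each part of Theorem~\ref{thm:main} implies a bound on the spectral gap, so its exponent $C$ is at least $4$. We do not determine the optimal exponent, and the one our proof gives is large.

\begin{remark}[isolated edges]
The last clause of Condition~\ref{cond} is necessary. For the triple $(0,\gamma,\gamma^2)$, an isolated edge is a hardcore model with fugacity $\gamma$, which needs $\Omega(\gamma n)$ steps to mix. The proof uses this clause only when $\gamma>\e$.
\end{remark}

\subsection{Background and related work}

Correlation decay gives counting algorithms under up-to-$\Delta$-uniqueness \cite{Wei06,LLY13}, and sampling is hard beyond the threshold \cite{SS14}. For bounded degree, Chen, Liu and Vigoda \cite{CLV21} proved $O(n\log n)$ mixing with a constant depending on $\Delta$ and the parameters. For unbounded degree, the optimal spectral gap in $n$ was obtained in \cite{CFYZ21}, and $O(n\log n)$ mixing in \cite{CFYZ22}. The hardcore case was obtained independently by Chen and Eldan \cite{CE22}. The recent paper \cite{CJMYZ26} still lists the regime of \cite{CFYZ22} as the state of the art for unbounded degree.

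Bounds polynomial in $1/\delta$, or polynomial in $n$ at criticality, were known in special cases. For the hardcore model see \cite{CCYZ25,CJ25,JLY26}; the last of these uses a log-Sobolev criterion of Miao and Yin. For the Ising model at temperatures where uniqueness holds for all fields see \cite{CE22,CCYZ25}. Critical two-spin systems with $\gamma<1$ or on regular graphs are treated in \cite{CJMYZ26}, with constants depending on the parameters. These works give small explicit exponents, which we do not improve.

Our proof borrows several ideas. Bounding the Lipschitz constant of an extremizer of an entropy inequality is the method of M\"unch \cite{Mun23} and Caputo, M\"unch and Salez \cite{CMS24}; see also \cite{CS24}. We replace their curvature assumption by Weitz's recursion and the contraction estimate of \cite{LLY13}. Marginal stability comes from \cite{CFYZ22}. Moving the fields by noisy observations is the idea of field dynamics and localization schemes \cite{CFYZ21,CE22}, and the growth of the gap along such a scheme is used in \cite{CCYZ25}. The example in Theorem~\ref{thm:lower}(1) embeds a three-state chain of the kind found in \cite{Mun23} into a spin system.

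\section{Outline of Proofs}

Throughout, $c$ and $C$ denote positive absolute constants and $K$ denotes a quantity of the form $(2/\delta)^C$. Their values may change from line to line. We write $T-v$ for $T\setminus\{v\}$ and $T+v$ for $T\cup\{v\}$.

\subsection{Subadditivity, stability and probes}

Let $\pi$ be a distribution with full support on $\{-1,+1\}^A$. For another distribution $\nu$ and $S,T\subseteq A$, put
\[
D_\nu(S)=\KL{\nu_S}{\pi_S},\qquad D_\nu(S\mid T)=D_\nu(S\cup T)-D_\nu(T).
\]
We drop the subscript $\nu$ when it is clear. By the chain rule, $D(S\mid T)$ is the $\nu$-average of the relative entropy on $S$ given the spins on $T$. Approximate tensorization with constant $K$ says that $D(A)\le K\sum_vD(v\mid A-v)$ for all $\nu$.

\begin{definition}[subadditivity]
The distribution $\pi$ is \emph{$\chi$-subadditive} if, for all $\nu$ and all weights $\alpha_S\ge0$,
\[
\sum_{S\subseteq A}\alpha_SD(S)\le\chi\cdot\Big(\max_{v\in A}\sum_{S\ni v}\alpha_S\Big)\cdot D(A).
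\]
\end{definition}

Shearer's inequality says that product measures are $1$-subadditive.

Suppose each $v$ has a designated \emph{rare} spin $r_v$, and call the other spin \emph{common}. Let $R_v(x_S)$ be the odds of $r_v$ against $-r_v$ under $\pi$, given $x_S$.

\begin{definition}[stability]
For $\zeta=(\zeta_v)_{v\in A}$, the distribution $\pi$ is \emph{$\zeta$-stable} if, for all $v$, $x$ and $S\subseteq A-v$,
\[
1+R_v(x_{A-v})\le\zeta_v\qquad\text{and}\qquad R_v(x_{A-v})\le\zeta_vR_v(x_S).
\]
\end{definition}

Stability implies $\pi(x_v\mid x_{A-v})\le\zeta_v\,\pi(x_v\mid x_S)$ for both values of $x_v$.

\begin{definition}[probe]
A random set $S_v\subseteq A-v$ is a \emph{probe} for $v$ if there are kernels $Q_S$ with $\pi(x_v\mid x_{A-v})=\E\,Q_{S_v}(x_v\mid x_{S_v})$ for all $x$. We write $p_v=\Pr[S_v\ne\varnothing]$.
\end{definition}

In words, $v$ can be resampled by reading only the spins in $S_v$, which is chosen independently of the configuration. The next lemma, in which $P_v$ resamples from $\pi$, is proved in Section~\ref{sec:probes}.

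\begin{lemma}\label{lem:probe}
Let $S_v$ be a probe for $v$ and let $T\subseteq A$. Then
\begin{equation}\label{eq:probe1}
D_{\nu P_v}(v\mid T-v)\le p_vD_\nu(v\mid T-v)+\E D_\nu(S_v\mid T).
\end{equation}
If $\pi$ is $\zeta$-stable, $a\in(0,1]$ and $c_v=(1+a)\zeta_v^a$, then
\begin{equation}\label{eq:probe2}
(1-c_vp_v)\,D_\nu(v\mid T-v)\le\frac2aD_\nu(v\mid A-v)+c_v\,\E D_\nu(S_v\mid T).
\end{equation}
\end{lemma}

\subsection{Levels}

In this subsection $\beta>0$, Condition~\ref{cond} holds, and the reference measure is $\mu$. In Section~\ref{sec:cases} we partition $V$ by decreasing degree into \emph{levels} $V_1,\dots,V_m$. Here $m\le3$, and $m=1$ if $\gamma\le\e$ or $G$ is regular. Put $U_i=V_1\cup\dots\cup V_i$. Although $\mu$ may tensorize badly, each level tensorizes well once the earlier levels are fixed and the later ones are summed out.

\begin{lemma}\label{lem:within}
For all $\nu$ and $i\le m$, we have $D(V_i\mid U_{i-1})\le K\sum_{v\in V_i}D(v\mid U_i-v)$.
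\end{lemma}

The proof has three steps. Section~\ref{sec:sub} shows that these marginals are $O(1/\delta)$-subadditive. Section~\ref{sec:loc} uses this to enlarge the gap by a constant factor while losing at most half of the entropy, and iterates. Section~\ref{sec:tensor} treats the resulting systems, in which rare spins are very unlikely.

The next two lemmas are proved in Section~\ref{sec:between}.

\begin{lemma}\label{lem:between}
Suppose $m>1$. There are probes $S_v$, a vector $\zeta$ for which $\mu$ is $\zeta$-stable, and $a\in[1/(K\log\gamma),1]$, such that $c_v=(1+a)\zeta_v^a$ satisfies, for all $\nu$ and $i<m$,
\[
\max_{v\in U_i}c_vp_v\le1-\frac1K\qquad\text{and}\qquad\sum_{v\in U_i}c_v\,\E D(S_v\mid U_i)\le K\,D(V\mid U_i).
\]
\end{lemma}

\begin{lemma}\label{lem:warm}
For $\eps\in(0,1/2)$ there is $T\le Kn\log(n/\eps)$ such that, from any start, the state $X_T$ of the Glauber dynamics satisfies $\log(1/\mu(X_T))\le Kn^2\log(n/\eps)$ with probability at least $1-\eps/2$.
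\end{lemma}

\subsection{Proof of main theorem}

Assume first that $\beta>0$. Write $\mathcal D_i=D_\nu(V_i\mid U_{i-1})$, so that $D_\nu(V\mid U_i)=\sum_{l>i}\mathcal D_l$.

\emph{Part (3).} Let $\Sigma=\sum_vD(v\mid V-v)$. Lemma~\ref{lem:within} gives $\mathcal D_m\le K\Sigma$, which settles the case $m=1$. For $i<m$, sum \eqref{eq:probe2} with $T=U_i$ over $v\in V_i$. Lemmas~\ref{lem:within} and~\ref{lem:between} then give
\[
\mathcal D_i\le K(\log\gamma)\,\Sigma+K\sum_{l>i}\mathcal D_l .
\]
Since $m\le3$, back substitution yields $D(V)\le K(\log\gamma)\,\Sigma$.

\emph{Part (2).} Updating $v\notin U_i$ does not change $D(U_i)$. Updating $v\in U_i$ changes it by
\[
D_{\nu P_v}(v\mid U_i-v)-D_\nu(v\mid U_i-v).
\]
The first term vanishes if $i=m$, and is bounded by \eqref{eq:probe1} otherwise. By convexity of relative entropy, Lemmas~\ref{lem:within} and~\ref{lem:between}, and $c_v\ge1$,
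\[
n\big(D_{\nu P}(U_i)-D_\nu(U_i)\big)\le-\frac1K\mathcal D_i+K\sum_{l>i}\mathcal D_l\qquad(1\le i\le m).
\]
Fix this $K$, let $N=4K^2$, and define $\mathcal F(\nu)=\sum_iN^{i-1}D_\nu(U_i)$. In the corresponding combination of the last inequalities, the coefficient of $\mathcal D_l$ is at most $-N^{l-1}/K+2KN^{l-2}\le-1/(2K)$. Also $D_\nu(V)\le\mathcal F(\nu)\le3N^2D_\nu(V)$. Hence
\[
\mathcal F(\nu P)\le\Big(1-\frac1{6KN^2n}\Big)\mathcal F(\nu),
\]
and (2) follows by iteration.

\emph{Part (1).} Run the chain for the time $T$ of Lemma~\ref{lem:warm}. Then apply (2) to the point mass at $X_T$, and use Pinsker's inequality.

Finally let $\beta=0$. For all small $\beta'>0$, the triple $(\beta',\gamma,\lambda)$ satisfies Condition~\ref{cond} on $G$ with gap $\delta/2$. As $\beta'\to0$, the Gibbs distribution converges, and so do the transition probabilities from feasible states. All three statements pass to the limit; for the left side of (2) we use lower semicontinuity of relative entropy. \qed

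\subsection{Open problems}

The best exponent in Theorem~\ref{thm:main} remains unknown. The lower bound $4$ comes from long chains of degree-$2$ vertices when $\gamma$ is large, so it does not exclude linear dependence on $1/\delta$ when $\gamma\le1$. Our upper and lower bounds on the MLS constant differ by a factor $\log\log\gamma$. We also do not know whether it suffices to assume uniqueness only for the degrees that occur in $G$.

\section{Preliminaries}

From here through Section~\ref{sec:between} we assume Condition~\ref{cond} and $\beta>0$. The degree of $v$ in $G$ is $\Delta_v$.

\subsection{Fields and activities}

Put $b=\beta\gamma=\e^{-2J}$ and $\kappa=1-b$, and for real $k$ let
\[
\ell(k)=\log\lambda-\frac k2\log\frac\gamma\beta,\qquad\Lambda(k)=\e^{Jk-|\ell(k)|}=\min\{\lambda\gamma^{-k},\,\lambda^{-1}\beta^{-k}\}.
\]
The function $\Lambda$ is log-concave. It equals $\lambda\gamma^{-k}$ where $\ell\le0$, and it is increasing where $\ell\ge0$. With \emph{fields} $\ell_v=\ell(\Delta_v)$, we have
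\begin{equation}\label{eq:ising}
\mu(x)\propto\exp\Big(-\frac J2\sum_{uv\in E}x_ux_v+\frac12\sum_v\ell_vx_v\Big).
\end{equation}

An \emph{instance} is a distribution of the form \eqref{eq:ising} with any fields satisfying $|\ell_v|\ge|\ell(\Delta_v)|$, conditioned on the spins of some vertices. These vertices are \emph{pinned} and the others are \emph{free}. The rare spin is $r_v=+1$ if $\ell_v\le0$ and $r_v=-1$ otherwise. The \emph{activity} of $v$ is $\lambda_v=\e^{J\Delta_v-|\ell_v|}\le\Lambda(\Delta_v)$. Given all other spins, the odds of the rare spin at a free vertex $v$ are
\begin{equation}\label{eq:odds}
\lambda_v\,b^{\,|\{u\sim v\,:\,x_u=r_v\}|}.
\end{equation}

\subsection{The uniqueness gap}

Define
\[
\psi(y)=\log\frac{\cosh((y+J)/2)}{\cosh((y-J)/2)},\qquad h(y)=\psi'(y)=\frac{\sinh J}{\cosh J+\cosh y}.
\]
Then $\psi$ is odd and $\psi(\pm\infty)=\pm J$. With $R=\e^{J-y}$,
\begin{equation}\label{eq:hR}
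h(y)=\frac{\kappa R}{(1+R)(1+bR)}\le\min\{1,\kappa R\},\qquad\e^{J-\psi(y)}=1+\frac{\kappa R}{1+bR}.
\end{equation}
The substitution $x=\e^y\sqrt{\gamma/\beta}$ turns $F_d$ into $y\mapsto\ell(d+1)-d\psi(y)$. For $\ell\in\mathbb R$, let $\varrho_d(\ell)=d\,h(y)$, where $y$ solves $y+d\psi(y)=\ell$. Then $\varrho_d$ is even and $|F_d'(\hat x_d)|=\varrho_d(\ell(d+1))$. The \emph{gap} of a vertex $v$ in an instance is $1-\varrho_{\Delta_v-1}(\ell_v)$. Leaves have gap $1$.

We use the following known contraction estimate, applied to the triple $(\e^{-J},\e^{-J},\e^\ell)$.

\begin{lemma}[{\cite{LLY13}; see \cite[Theorem 8.11]{CFYZ21}}]\label{lem:LLY}
Suppose $\varrho_d(\ell)\le1-\delta$ with $\delta\in(0,1)$. For all $y_1,\dots,y_d\in[-\infty,\infty]$ and $y=\ell-\sum_i\psi(y_i)$, we have $\sum_i\sqrt{h(y)h(y_i)}\le1-\delta/2$.
\end{lemma}

\begin{lemma}\label{lem:gap}
Let $d\ge1$, $\ell\ge0$, $\Lambda=\e^{J(d+1)-\ell}$ and $C_0=21\e^7$.
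\begin{enumerate}
\item $\varrho_d$ is decreasing on $[0,\infty)$, and $\varrho_d(\ell)\le d\min\{\kappa\Lambda,\Lambda/(1+\Lambda)\}$.
\item If $d\ge2$ and $\varrho_d(\ell)\le1$, then $\Lambda\le C_0$, $\kappa(d+1)\Lambda\le C_0$, and $-(\log\varrho_d)'(\ell)\ge\frac1{32}\min\{1,\ell\}$.
\item If $d=1$ and $\varrho_1(\ell)\le1-\delta$, then $\Lambda\le4/\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\ge0$ solve $y+d\psi(y)=\ell$, and let $R=\e^{J-y}$. Then $bR^2\le1$ and $\Lambda=R\big(1+\frac{\kappa R}{1+bR}\big)^d\ge R$. Since $y$ increases with $\ell$, part (1) follows from \eqref{eq:hR}.

In (2) we have $2\sinh J\le\cosh J+\cosh y$. Together with $\cosh J\le1+\sinh J$, this gives $\cosh J\le3\cosh y$, and so $R\le6$. Hence $\Lambda\le R\,\e^{\varrho_d(\ell)(1+R)}\le\e^7R$ and $\kappa dR\le(1+R)(1+bR)\le14$. This proves the first two bounds. Next,
\[
-(\log\varrho_d)'(\ell)=\frac1{1+\varrho_d(\ell)}\cdot\frac{\sinh y}{\cosh J+\cosh y}\ge\frac{\tanh y}8 .
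\]
Since $\psi(y)\le yh(0)\le yh(y)\cosh y$, we have $\ell\le y(1+\cosh y)$. Treating $y\le1$ and $y>1$ separately gives $\tanh y\ge\frac14\min\{1,\ell\}$.

In (3), $\delta\le1-h(y)=\frac1{1+R}+\frac{bR}{1+bR}\le\frac2{1+R}$, and $\Lambda\le R(1+R)$.
\end{proof}

By part (1), every free vertex of every instance has gap at least $\delta$.

\subsection{The three cases}\label{sec:cases}

Let $I=\{\Delta_0,\dots,\Delta\}$, $\Lambda_{\max}=\max_{k\in I}\Lambda(k)$ and $C_1=\e^2C_0$. We define the levels, mark some of them as \emph{main}, and define a scale $w$.

\begin{itemize}
\item \textbf{Case I:} $1/\e\le\Lambda_{\max}\le C_1$ and $J\le\log(\e C_1)$. There is one level, which is main, and $w=\kappa\Lambda_{\max}$.
\item \textbf{Case II:} $\Lambda_{\max}\le C_1$ and Case I fails. The levels are $\{v:\ell(\Delta_v)\le0\}$ and $\{v:\ell(\Delta_v)>0\}$, in this order. Both are main, and $w=\kappa\Lambda_{\max}$.
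\item \textbf{Case III:} $\Lambda_{\max}>C_1$. The levels are the vertices of degree at least $3$, those of degree $2$, and the leaves. Only the first is main, and $w=1$.
\end{itemize}

Empty levels are dropped. Isolated vertices are added to the last level. They are independent of everything else, and approximate tensorization is preserved under products, so we ignore them from now on.

\begin{lemma}\label{lem:cases}
There is an absolute constant $c_0>0$ such that the following hold.
\begin{enumerate}
\item If $v$ is in a main level, then $\Lambda(\Delta_v)\le C\e^{-c_0w\Delta_v}$ and $\kappa\Lambda(\Delta_v)\le Cw\,\e^{-c_0w\Delta_v}$.
\item In Case I, $J\le Cw$. In Cases II and III, $|\ell(\Delta_v)|\ge1$ on the main levels.
\item In Case II with two levels, $\gamma>\e$, and the zero $k^*\ge1$ of $\ell$ satisfies $\e^{Jk^*}\le C_1\gamma$.
\item In Case III, $\gamma>\e$, $\ell(3)<0$, and $\Lambda(k)\le C_0\gamma^{3-k}$ for all real $k$.
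\end{enumerate}
\end{lemma}

\begin{proof}
Consider Case III. By Lemma~\ref{lem:gap}(2), some $k\le2$ in $I$ has $\Lambda(k)>C_1\ge\e^2\Lambda(3)$. So $\Lambda$ is not increasing on $[k,3]$, which forces $\ell(3)<0$. Therefore $\Lambda(k')\le\Lambda(3)\gamma^{3-k'}$ for all $k'$, and $\gamma>\e$. This proves (4) and (1). Also $|\ell(3)|=3J-\log\Lambda(3)\ge\log\Lambda(k)-\log\Lambda(3)\ge2$, which gives (2).

Now consider Cases I and II. We have $\kappa k\Lambda(k)\le2C_1$ on $I$. So $\Lambda_{\max}$ is attained at some $k_1\le2C_1/w$. Let $k_2=\lceil2\e C_1/w\rceil\le8C_1/w$. If $k\in I$ exceeds $k_2$, then $k_2\in I$ and $\Lambda(k_2)\le\Lambda_{\max}/\e$. Log-concavity then gives
\[
\Lambda(k)\le\Lambda_{\max}\,\e^{-(k-k_1)/(k_2-k_1)}\le\Lambda_{\max}\,\e^{-k/k_2}.
\]
Thus $\Lambda(k)\le\Lambda_{\max}\e^{1-k/k_2}$ on all of $I$, which proves (1). In Case I, $J\le C\kappa\le Cw$.

In Case II, no $k\in I$ has $\Lambda(k)\ge\e^{J-1}$, since otherwise Case I would hold. In particular $|\ell|>1$ on $I$. If there are two levels, then $k_0=\lceil k^*\rceil\in I$ and $\e^{Jk^*}=\Lambda(k^*)=\gamma^{k_0-k^*}\Lambda(k_0)$. If $\gamma\le\e$, this would give $\Lambda(k_0)\ge\e^{J-1}$. So $\gamma>\e$, and (3) follows.
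\end{proof}

In Case I we call every instance \emph{admissible}. In Cases II and III, an instance is admissible if all vertices have their original rare spins.

\section{Subadditivity of Entropy via Tree Recursion}\label{sec:sub}

Write $\nabla_vg(x)$ for the value of $g$ with $x_v=r_v$ minus its value with $x_v=-r_v$.

\subsection{Tree recursion under an arbitrary tilt}

Weitz's recursion \cite{Wei06} remains valid, with an error at each node, when the measure is multiplied by any positive function.

\begin{lemma}\label{lem:tree}
Let $v$ be a free vertex of an instance $\mu$. There is a finite rooted tree, with nodes labelled by vertices and root labelled $v$, that has the following properties.
\begin{enumerate}
\item Some childless nodes are \emph{frozen} at a value $\pm\infty$. The children of any other node are labelled by the neighbors of its label, except the label of its parent. Nodes with pinned labels are frozen, and no other child of the root is frozen.
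\item For every real function $g$ of the free spins, the unfrozen nodes can be given values such that a node labelled $u$, with children's values $y_i$, has value
\[
y=\ell_u+r_u\xi-\sum_i\psi(y_i)\qquad\text{for some }\xi\in[\min\nabla_ug,\max\nabla_ug].
\]
The value at the root is the log-odds of $x_v=+1$ under the measure proportional to $\e^g\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on the number of free vertices, allowing edges with one end frozen at a given spin. Let the current vertex $u$ have remaining neighbors $u_1,\dots,u_d$. Let $W(z,s)$ be the weight of a configuration $z$ on the other free vertices when the $u$-end of the edge $uu_i$ has spin $s_i$. Put $Z(s)=\sum_zW(z,s)\e^{g(z,-r_u)}$. Replacing $g(z,r_u)$ by $g(z,-r_u)$ changes a positive sum by a factor $\e^{-\xi}$ with $\xi$ in the stated range. So the odds of $x_u=+1$ equal
\[
\e^{\ell_u+r_u\xi}\,Z(+1,\dots,+1)/Z(-1,\dots,-1).
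\]
Change the $s_i$ from $-1$ to $+1$ one at a time. The $i$-th change multiplies $Z$ by $\e^{-\psi(y_i)}$. Here $y_i$ is the log-odds of $u_i$ when $uu_i$ is deleted, the other $s_j$ are frozen, and the tilt is $g(\cdot,-r_u)$. This system has fewer free vertices, and the construction of the tree does not involve $g$.
\end{proof}

An unfrozen non-root node labelled $u$ has $\Delta_u-1$ children, so its value satisfies
\begin{equation}\label{eq:range}
\e^{J+r_uy}\le\lambda_u\e^{\xi}.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $A$ be a set of free vertices of an instance $\mu$. Then $\mu_A$ is $\zeta$-stable with $\zeta_v=(1+\lambda_v)\e^{2J\Delta_v}$. If all vertices of $A$ have the same rare spin, one may instead take
\[
\zeta_v=(1+\lambda_v)\prod_u(1+\kappa\lambda_u),
\]
where $u$ ranges over the free neighbors of $v$ other than leaves outside $A$.
\end{lemma}

\begin{proof}
By \eqref{eq:odds}, $R_v\le\lambda_v$. Apply Lemma~\ref{lem:tree} with $g=0$ under each of the pinnings $x_{A-v}$ and $x_S$. In both, $\log R_v=-|\ell_v|-\sum_{u\sim v}r_v\psi(y_u)$. The first claim follows from $|\psi|\le J$.

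For an unfrozen child $u$, \eqref{eq:hR} and \eqref{eq:range} give
\[
J-\log(1+\kappa\lambda_u)\le-r_u\psi(y_u)\le J.
\]
If $u\in A\setminus S$, this holds under $x_S$, and $r_u=r_v$. If $u\notin A$ is free, it holds under both pinnings. In either case the term of $u$ under $x_{A-v}$ exceeds its term under $x_S$ by at most $\log(1+\kappa\lambda_u)$. The two terms are equal if $u$ is pinned, lies in $S$, or is a leaf outside $A$.
\end{proof}

\subsection{The maximizer}

\begin{lemma}\label{lem:max}
Let $\pi$ be $\zeta$-stable, and let weights $\alpha_S\ge0$ satisfy $\sum_{S\ni v}\alpha_S\le t<1$ for all $v$. Let $\nu$ maximize $\sum_S\alpha_SD_\nu(S)-D_\nu(A)$. Then $\nu$ has full support, and $g=\log(\nu/\pi)$ satisfies
\begin{equation}\label{eq:EL}
\nabla_vg(x)=\sum_{S\ni v}\alpha_S\log\frac{R^\nu_v(x_{S-v})}{R_v(x_{S-v})}\le\frac t{1-t}\log\zeta_v ,
\end{equation}
where $R_v^\nu$ denotes the odds under $\nu$.
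\end{lemma}

\begin{proof}
If the support is not full, take $x$ outside it that differs from a point of the support at a single vertex $v$. Then $\nu_S(x_S)>0$ whenever $v\notin S$. So replacing $\nu$ by $(1-\eps)\nu+\eps\mathbf 1_x$ increases the objective by at least $(1-t)\eps\log(1/\eps)-O(\eps)$, a contradiction.

At an interior maximum, $g(x)-\sum_S\alpha_S\log\frac{\nu_S(x_S)}{\pi_S(x_S)}$ is constant in $x$. Applying $\nabla_v$ gives the identity in \eqref{eq:EL}.

Let $L=\max\{0,\max\nabla_vg\}$. The odds $R_v^\nu(x_{S-v})$ are a weighted average of $\e^{\nabla_vg(z)}R_v(z)$ over the extensions $z$ of $x_{S-v}$ to $A-v$. They are therefore at most $\e^L\zeta_vR_v(x_{S-v})$. Hence $L\le t(L+\log\zeta_v)$.
\end{proof}

\begin{theorem}\label{thm:sub}
Let $A$ be a set of free vertices of an instance $\mu$, each with gap at least $\delta'\in(0,1)$, and let $\mu_A$ be $\zeta$-stable. Set $\zeta_u=1$ for $u\notin A$. For $a\in(0,1]$ put
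\[
\eta_u=\min\{1,\kappa\lambda_u\zeta_u^a\},\qquad M=\max_{v\in A}\sum_{u\sim v,\ u\text{ free}}\sqrt{\eta_u\eta_v}.
\]
Then $\mu_A$ is $\chi$-subadditive with $\chi=2/a+4M/\delta'$.
\end{theorem}

\begin{proof}
Scale the weights so that $\sum_{S\ni v}\alpha_S\le t=1/\chi$, and take $\nu$ and $g$ from Lemma~\ref{lem:max}. It suffices to show that $g$ is constant, since then the maximum is $0$. As $t\le a/2$, \eqref{eq:EL} gives $\nabla_ug\le a\log\zeta_u$. Let $L_u=\max|\nabla_ug|$, which vanishes outside $A$, and let $B=\max_{u\in A}L_u\sqrt{\eta_u}$.

Fix $v\in A$ and a pinning $x_{S-v}$. On the tree of Lemma~\ref{lem:tree}, let $y$ be the values for the tilt $0$ and $\tilde y$ those for the tilt $g$. At an unfrozen non-root node labelled $u$, \eqref{eq:range} shows that $y$, $\tilde y$ and $\tilde y-r_u\xi$ all lie in the half-line $\{z:\e^{J+r_uz}\le\lambda_u\zeta_u^a\}$. On this half-line $h\le\eta_u$, by \eqref{eq:hR}.

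Let $\Phi(y)=\int_0^y\sqrt h$. We claim that $|\Phi(\tilde y)-\Phi(y)|\le2B/\delta'$ at all non-root nodes. In the coordinates $\Phi$, the untilted map $(y_i)\mapsto\ell_u-\sum_i\psi(y_i)$ has partial derivatives of absolute value $\sqrt{h(y)h(y_i)}$. By Lemma~\ref{lem:LLY}, it is $1$-Lipschitz in the maximum norm, and $(1-\delta'/2)$-Lipschitz if $u\in A$. Adding $r_u\xi$ changes $\Phi$ by at most $L_u\sqrt{\eta_u}$. This is at most $B$, and it is zero if $u\notin A$. The claim follows by induction from the bottom of the tree.

For an unfrozen child $u$ of the root, it follows that $|\psi(\tilde y_u)-\psi(y_u)|\le\sqrt{\eta_u}\cdot2B/\delta'$. Hence
\[
\Big|\log\frac{R_v^\nu(x_{S-v})}{R_v(x_{S-v})}\Big|\le L_v+\frac{2B}{\delta'}\sum_{u\sim v,\ u\text{ free}}\sqrt{\eta_u}.
\]
Insert this into the identity in \eqref{eq:EL} and multiply by $\sqrt{\eta_v}$. Since $t\le1/2$, we obtain $B\le(4tM/\delta')B$. As $4tM<\delta'$, this forces $B=0$.
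\end{proof}

Note that contraction was needed only for the untilted recursion.

\begin{corollary}\label{cor:sub}
Let $\mu$ be an admissible instance and let $A$ be the set of free vertices of a main level.
\begin{enumerate}
\item $\mu_A$ is $\zeta$-stable with $\log\zeta_v\le C\log(2/\delta)\,(1+w\Delta_v)$.
\item If all vertices of $A$ have gap at least $\delta'\in(0,1)$, then $\mu_A$ is $(C/\delta')$-subadditive.
\end{enumerate}
\end{corollary}

\begin{proof}
In Case I use the first bound of Lemma~\ref{lem:stable} and $J\le Cw$. In Case II use the second bound and $\kappa\lambda_u\le w$. Both give $\log\zeta_v\le C(1+w\Delta_v)$. For a small absolute constant $a$, Lemma~\ref{lem:cases}(1) gives $\eta_u\le Cw\,\e^{-c_0w\Delta_u/2}$ for all free $u$. Hence $M\le\max_vCw\Delta_v\e^{-c_0w\Delta_v/4}\le C$.

In Case III, every non-leaf has activity at most $C\min\{\delta^{-2},\gamma\}$, by Lemmas~\ref{lem:gap} and~\ref{lem:cases}(4). The second bound of Lemma~\ref{lem:stable} gives $\log\zeta_v\le C\Delta_v\min\{\log(2/\delta),\log\gamma\}$. If $\Delta_v\ge4$, then $\lambda_v\le C_0\gamma^{-\Delta_v/4}$, so $\eta_v\le C_0\e^{-\Delta_v/8}$ for a small absolute constant $a$. Using $\eta\le1$ for all other vertices, we get $M\le\max_{v\in A}\Delta_v\sqrt{\eta_v}\le C$.
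\end{proof}

\section{Localization to Small Activities}\label{sec:loc}

We now observe the spins through noisy channels, so that the posterior has larger fields. The channel of the field dynamics shifts a field by about $t$ at an entropy cost proportional to $t$. Near zero field this enlarges the gap only by about $t^2$, which is too slow. In Case I we therefore use a channel that may also reverse the sign of the field, which does not affect the gap.

\begin{lemma}\label{lem:loc}
Let $\mu$ be an admissible instance, $W$ a main level, and $\eps\in(0,1/2)$. Then $\mu$ is a mixture $\E\mu^Y$ of admissible instances whose fields and pinnings differ from those of $\mu$ only on $W$. In each of them every free $v\in W$ has $\lambda_v\le\eps\Lambda(\Delta_v)$, and
\[
\Ent_\mu f\le(\eps\delta)^{-C}\,\E\,\Ent_{\mu^Y}f\qquad\text{for all }f\ge0.
\]
\end{lemma}

\begin{proof}
Let $\delta_0=1/(1+C_1)$. By Lemma~\ref{lem:gap}(1), vertices of $W$ of degree at most $2$ always have gap at least $\delta_0$. Suppose that all vertices in the free part $A$ of $W$ have gap at least $\delta'$, where $\delta'\le\delta_0$. By Corollary~\ref{cor:sub}, we can take $t=c\delta'$ so that $\mu_A$ is $\frac1{2t}$-subadditive. One \emph{round} passes each spin $x_v$, $v\in A$, through an independent channel $Q$.

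\emph{The channels.} In Cases II and III, the output is $1$ with probability $t$ if $x_v=r_v$, and is $0$ otherwise. In the posterior, either $v$ is pinned, or $\ell_v$ keeps its sign and $|\ell_v|$ grows to $\ell'=|\ell_v|+\log\frac1{1-t}$.

In Case I, define $\ell'>|\ell_v|$ by $\cosh(\ell'/2)=\cosh(\ell_v/2)/\sqrt{1-t}$. The output is $s\in\{-1,+1\}$ with probability
\[
Q(s\mid x_v)=\frac{\sinh((\ell'+s\ell_v)/2)}{\sinh\ell'}\;\e^{(s\ell'-\ell_v)x_v/2}.
\]
These two probabilities sum to $1$, and the posterior field at $v$ is $s\ell'$.

In all cases the posterior is an admissible instance. Writing $Q_\pm=Q(\cdot\mid\pm1)$, we have $\sum_s\sqrt{Q_+(s)Q_-(s)}=\sqrt{1-t}$.

\emph{Entropy lost in a round.} Let $m_q=qQ_++(1-q)Q_-$. By the Cauchy--Schwarz inequality,
\[
\frac{\partial^2}{\partial q^2}\KL{m_q}{m_p}=\sum_s\frac{(Q_+-Q_-)^2}{m_q}=\frac1{q(1-q)}\Big(1-\sum_s\frac{Q_+Q_-}{m_q}\Big)\le\frac t{q(1-q)}.
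\]
The right side is $t$ times the second derivative of the relative entropy of the inputs. Both relative entropies vanish to first order at $q=p$. So $Q$ multiplies relative entropy by at most $t$.

We now compare with erasure channels, as in \cite{PW17}. Let $\nu=f\mu$ with $\mu[f]=1$, and let $Y$ be the vector of outputs. Replace the channels one at a time by the channel that reveals $x_v$ with probability $t$ and reveals nothing otherwise. Conditioning on the other outputs and using the previous paragraph, we see that no replacement decreases the relative entropy between the output laws under $\nu$ and $\mu$. So if $S$ contains each vertex of $A$ independently with probability $t$, then
\[
\KL{\nu_Y}{\mu_Y}\le\E D(S)\le\tfrac12D(A)\le\tfrac12\Ent_\mu f.
\]
The chain rule $\Ent_\mu f=\KL{\nu_Y}{\mu_Y}+\E\,\Ent_{\mu^Y}f$ now gives $\Ent_\mu f\le2\,\E\,\Ent_{\mu^Y}f$.

\emph{Progress in a round.} For a vertex that stays free,
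\[
\int_{|\ell_v|}^{\ell'}\min\{1,z\}\,dz\ge\log\frac1{1-t}.
\]
In Cases II and III this holds because $|\ell_v|\ge1$. In Case I it holds because $\tanh(z/2)\le\min\{1,z\}$. Thus $\lambda_v$ is multiplied by at most $1-t$. If $\Delta_v\ge3$, then $\varrho_{\Delta_v-1}(\ell_v)$ is multiplied by at most $(1-t)^{1/32}$, by Lemma~\ref{lem:gap}(2). So in the next round we may replace $\delta'$ by $\min\{\delta_0,\delta'+t/64\}$.

Starting from $\min\{\delta,\delta_0\}$, we reach $\delta'=\delta_0$ in $O(\log(2/\delta))$ rounds. A further $O(\log(1/\eps))$ rounds multiply all activities in $W$ by at most $\eps$.
\end{proof}

\section{Tensorization of Entropy within a Level}\label{sec:tensor}

\subsection{Probes (proof of Lemma~\ref{lem:probe})}\label{sec:probes}

The measures $\nu P_v$ and $\nu$ agree on $T-v$. Under both $\nu P_v$ and $\pi=\pi P_v$, the new spin of $v$ is produced from $(S_v,x_{S_v})$ by the same kernel. By data processing,
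\[
D_{\nu P_v}(v\mid T-v)\le\E D_\nu(S_v\mid T-v).
\]
The quantity under the expectation is zero if $S_v=\varnothing$. It is always at most $D_\nu(v\mid T-v)+D_\nu(S_v\mid T)$, whether or not $v\in T$. This proves \eqref{eq:probe1}.

Fix the spins on $T-v$, and let $q$, $\bar q$, $p$ be the conditional laws of $x_v$ under $\nu$, $\nu P_v$, $\pi$. By stability, $z=\bar q/p\le\zeta_v$. The variational formula for relative entropy gives
\[
\KL qp=\KL q{\bar q}+\E_q\log z\le\Big(1+\frac1a\Big)\KL q{\bar q}+\frac1a\log\E_pz^{1+a}.
\]
Comparing second derivatives on $(0,\zeta_v]$ shows that
\[
z^{1+a}-1-(1+a)(z-1)\le a\,c_v\,(z\log z-z+1).
\]
Since $\E_pz=1$, it follows that $\frac1a\log\E_pz^{1+a}\le c_v\KL{\bar q}p$. Now average over the spins on $T-v$. By data processing, the average of $\KL q{\bar q}$ is at most $\KL\nu{\nu P_v}=D_\nu(v\mid A-v)$. Thus
\[
D_\nu(v\mid T-v)\le\frac2aD_\nu(v\mid A-v)+c_vD_{\nu P_v}(v\mid T-v),
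\]
and \eqref{eq:probe2} follows from \eqref{eq:probe1}. \qed

\begin{lemma}\label{lem:nbr}
Every free vertex $v$ of an instance has a probe $S_v$, consisting of neighbors of $v$, with $p_v\le\lambda_v/(1+\lambda_v)$ and $\Pr[u\in S_v]\le\kappa\lambda_v$ for each $u$.
\end{lemma}

\begin{proof}
Let $N\ge0$ be geometric with mean $\lambda_v$. Draw $N$ independent sets, each containing each neighbor of $v$ independently with probability $\kappa$. Let $S_v$ consist of the free vertices in their union. Output $r_v$ if and only if one of the $N$ sets contains no vertex with spin $r_v$. If $j$ neighbors have spin $r_v$, the output is common with probability $\E(1-b^j)^N=1/(1+\lambda_vb^j)$. This agrees with \eqref{eq:odds}.
\end{proof}

\subsection{Small activities}

\begin{lemma}\label{lem:weak}
There is an absolute constant $\eps>0$ with the following property. Let $\mu$ be an admissible instance in which $\lambda_v\le\eps\Lambda(\Delta_v)$ for all free vertices of all main levels. Let $A$ be the set of free vertices of one main level. Then $\mu_A$ satisfies approximate tensorization with constant $C\log(2/\delta)$.
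\end{lemma}

\begin{proof}
Let $q_v=C\eps w\,\e^{-c_0w\Delta_v}$. By Lemma~\ref{lem:cases}(1), on the main levels we have $q_v\ge\kappa\lambda_v$, and in Case III also $q_v\ge\lambda_v$. For small $\eps$ we have $q_v\Delta_v\le1/2$. By Lemma~\ref{lem:gap}(1), the gaps on $A$ are then at least $1/2$. So $\mu_A$ and all its pinnings are $C$-subadditive, by Corollary~\ref{cor:sub}.

\emph{Probes for the marginal.} We construct probes for $\mu_A$ with $p_v\le\lambda_v$ such that, for all $u\in A$ and all numbers $\alpha_v\ge0$,
\begin{equation}\label{eq:load}
\sum_{v\in A}\alpha_v\Pr[u\in S_v]\le2\Delta_u\max_{v\in A}\alpha_vq_v .
\end{equation}

In Case III, the conditional law of $x_v$ depends only on those vertices of $A-v$ that are adjacent to $v$ or joined to it through vertices of degree $2$. It gives the rare spin probability at most $\lambda_v$. So we may let $S_v$ be this set with probability $\lambda_v$, and empty otherwise. Each $u$ can belong to $S_v$ for at most $\Delta_u$ vertices $v$, so \eqref{eq:load} holds.

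In Cases I and II we use coupling from the past \cite{PW96}. Let $W$ consist of $v$ and the free vertices outside $A$. With $x_{A-v}$ fixed, update the vertices of $W$ cyclically from time $-\infty$, using independent copies of the probes of Lemma~\ref{lem:nbr}. Trace back from the last update of $v$: whenever a traced update reads a vertex of $W$, trace the previous update of that vertex. Let $S_v$ be the set of vertices of $A-v$ that are read.

A walk $v=u_k,u_{k-1},\dots,u_0$ in $G$ occurs as a chain of reads with probability at most $\prod_{j=1}^kq_{u_j}$. Since $q_u\Delta_u\le1/2$, the exploration is almost surely finite. The resulting spin of $v$ therefore does not depend on the remote past, and so has law $\mu(\cdot\mid x_{A-v})$. It is determined by $x_{S_v}$ and the randomness of the updates, so $S_v$ is a probe. Summing over walks that start at $u_0=u$ bounds the left side of \eqref{eq:load} by $\Delta_u\sum_{k\ge1}2^{-(k-1)}\max_v\alpha_vq_v$.

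\emph{Revealing vertices by decreasing degree.} By Corollary~\ref{cor:sub}(1), we can take $a=c/\log(2/\delta)$ so that $c_v\le C\e^{c_0w\Delta_v/2}$. For small $\eps$, Lemma~\ref{lem:cases}(1) then gives $c_vp_v\le1/2$.

Let $A_i=\{v\in A:\lfloor w\Delta_v\rfloor=i\}$ and $A_{>i}=\bigcup_{l>i}A_l$. Let $A_{>i}\subseteq T\subseteq A$. Every $u\in A\setminus T$ has $\Delta_u\le(i+1)/w$, so \eqref{eq:load} gives
\[
\sum_{v\in A_i}c_v\Pr[u\in S_v]\le C\eps(i+1)\e^{-c_0i/2}.
\]
Sum \eqref{eq:probe2} over $v\in A_i$, and apply subadditivity conditionally on $x_T$ to the sets $S_v\setminus T$. Since $D(A\mid T)\le D(A)$, we get
\[
\frac12\sum_{v\in A_i}D(v\mid T-v)\le\frac2a\sum_{v\in A_i}D(v\mid A-v)+C\eps(i+1)\e^{-c_0i/2}D(A).
\]
Give the vertices of $A_i$ independent uniform times in $[0,1]$. Let $T$ consist of $A_{>i}$ and the vertices of $A_i$ with time at most $s$. Average over the times and over a uniform $s\in[0,1]$. By the chain rule in the order of the times, the left side becomes $\frac12D(A_i\mid A_{>i})$. Summing over $i$ gives
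\[
\tfrac12D(A)\le\frac2a\sum_{v\in A}D(v\mid A-v)+C\eps D(A).
\]
It remains to take $\eps$ small.
\end{proof}

\subsection{Vertices of degree two}

\begin{lemma}\label{lem:chain}
In Case III, pin all vertices of degree at least $3$. The marginal on the set $W$ of vertices of degree $2$ satisfies approximate tensorization with constant $K$.
\end{lemma}

\begin{proof}
Let $\Lambda=4/\delta^2$. All vertices of $W$ have the same rare spin; let $z_v\in\{0,1\}$ indicate it. The marginal is proportional to $\prod_v(\lambda_v')^{z_v}\prod_{uv}b^{z_uz_v}$ on a union of paths and cycles, with $\lambda_v'\le\Lambda$ by Lemma~\ref{lem:gap}(3). Further pinning preserves this form.

By Theorem~\ref{thm:sub} with $a=1$ and $M\le2$, the marginal is $\chi$-subadditive with $\chi=2+8/\delta$. Let $s=\lceil2\chi\rceil$. In each component with $N\ge s$ vertices, regarded as a cycle, choose $\lfloor N/s\rfloor$ vertices with spacings less than $2s$ and rotate them uniformly. The union $S$ of these choices contains each vertex with probability at most $1/s$. So $\E D(S)\le\frac12D(W)$, that is, $D(W)\le2\,\E D(W\mid S)$. Given $x_S$, the measure is a product over paths and cycles with at most $2s$ vertices. It suffices to treat one factor $\pi$, on $A=\{1,\dots,k\}$ with $k\le2s$.

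\emph{Poincar\'e inequality.} We use a canonical path argument. Let $z',z''$ be independent samples from $\pi$, and put $z^0=z'$ and $z^{k+2}=z''$. For $1\le i\le k+1$, let $z^i$ vanish at the sites $1$ and $i$, agree with $z''$ between them, and agree with $z'$ after $i$.

These two sites separate the others into two arcs with no edge between them. Let $Z_1,Z_2$ be the partition functions of the arcs and $Z\ge Z_1Z_2$ that of $\pi$. A configuration on the first arc has probability at most $(1+\Lambda)^2Z_2/Z$ times its weight, and symmetrically for the second. So the law of each $z^i$ is at most $(1+\Lambda)^4\pi$.

Both $z^i$ and $z^{i+1}$ become $\min\{z^i,z^{i+1}\}$ after setting at most one coordinate to $0$. For a function $\phi$ let $\Gamma(z)=\sum_{v:z_v=1}(\nabla_v\phi(z))^2$. Then $|\phi(z')-\phi(z'')|\le2\sum_i\sqrt{\Gamma(z^i)}$, and so
\begin{equation}\label{eq:poincare}
\Var_\pi\phi\le2(k+3)^2(1+\Lambda)^4\,\pi[\Gamma]\le Ck^2(1+\Lambda)^5\sum_v\pi[\Var_v\phi].
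\end{equation}

\emph{Entropy.} Let $K'\ge2$, and let $\nu=f\pi$ maximize
\[
D(A)-K'\sum_vD(v\mid A-v)=(K'k-1)\Big(\sum_v\frac{K'}{K'k-1}D(A-v)-D(A)\Big).
\]
By Lemma~\ref{lem:stable}, $\pi$ is stable with $\zeta_v=(1+\Lambda)^3$. Lemma~\ref{lem:max} applies with $t/(1-t)=K'(k-1)/(K'-1)\le2k$, so $\nabla_v\log f\le6k\log(1+\Lambda)$. Since $f(0)\le1/\pi(0)\le(1+\Lambda)^k$, we get $\log f\le7k^2\log(1+\Lambda)$ everywhere.

Now use the elementary bounds
\[
u\log u-u+1\le C(1+\log^+u)(\sqrt u-1)^2,\qquad\pi[(\sqrt f-1)^2]\le2\Var_\pi\sqrt f,\qquad\Var_v\sqrt f\le\Ent_vf.
\]
With \eqref{eq:poincare} they give $D(A)\le Ck^4(1+\Lambda)^6\sum_vD(v\mid A-v)$ for this $\nu$. So the maximum is $0$ when $K'=Ck^4(1+\Lambda)^6$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:within}}

Pin $U_{i-1}$, and let $\pi$ be the resulting marginal on $V_i$. It suffices to show that $\pi$ satisfies approximate tensorization with constant $K$, and then to average over the pinning. For the degree-$2$ level of Case III this is Lemma~\ref{lem:chain}. For the leaves in Case III, $\pi$ is a product measure, because $G$ has no isolated edge.

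Let $V_i$ be a main level. Apply Lemma~\ref{lem:loc} to each main level in turn, with $\eps$ from Lemma~\ref{lem:weak}. Taking marginals gives $\pi=\E\pi^Y$, and for $f\ge0$ depending only on the spins in $V_i$,
\[
\Ent_\pi f\le K\,\E\,\Ent_{\pi^Y}f\le K\sum_{v\in V_i}\E\,\pi^Y[\Ent_vf]\le K\sum_{v\in V_i}\pi[\Ent_vf].
\]
The last step is Jensen's inequality. Indeed, $\pi[\Ent_vf]$ is the infimum of $\pi[f\log(f/\varphi)-f+\varphi]$ over positive $\varphi$ not depending on $x_v$, so it is concave in $\pi$. \qed

\section{Interaction between Levels and Warm Start}\label{sec:between}

In this section $\mu$ is the original Gibbs distribution, so $\lambda_v=\Lambda(\Delta_v)$.

\subsection{Proof of Lemma~\ref{lem:between}}

We are in Case II with two levels or in Case III, so $\gamma>\e$. Use the probes of Lemma~\ref{lem:nbr}. In Case II let $k_0=\lceil k^*\rceil$ and $\Lambda^*=\Lambda(k_0)\le C_1$. In Case III let $k_0=3$ and $\Lambda^*=\max\{C_0,4/\delta^2\}$. For $v\in U_{m-1}$ put $s_v=\max\{0,\Delta_v-k_0\}$. Then $\lambda_v\le\Lambda^*\e^{-s_v}$.

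We claim that $\mu$ is $\zeta$-stable with $\log\zeta_v\le C(1+s_v)\log\gamma$ on $U_{m-1}$. In Case II this follows from the first bound of Lemma~\ref{lem:stable}, because
\[
J\Delta_v\le(2+s_v)Jk^*\le(2+s_v)\log(C_1\gamma).
\]
In Case III, $\Delta_v\le3+s_v$ and all activities are at most $C_0\gamma^2$. If all rare spins agree, use the second bound of Lemma~\ref{lem:stable}. Otherwise $\ell$ has a zero $k^*\ge1$, so $\e^J\le\Lambda(k^*)\le C_0\gamma^2$, and the first bound suffices.

Let $\theta=\frac1{2(1+\Lambda^*)}$. Take $a=c\theta/\log\gamma$, so that $c_v\le\e^{\theta(1+s_v)}$. By convexity in $s_v$,
\[
\log\frac1{p_v}\ge\log\Big(1+\frac{\e^{s_v}}{\Lambda^*}\Big)\ge\frac{1+s_v}{1+\Lambda^*}.
\]
So $c_vp_v\le\e^{-\theta}$, which is the first assertion. Also $c_v\lambda_v\le2\Lambda^*$.

For the second assertion in Case II, each $u\in V_2$ has degree at most $k_0$, so
\[
\sum_{v\in V_1}c_v\Pr[u\in S_v]\le2k_0\kappa\Lambda(k_0)\le C.
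\]
Apply Corollary~\ref{cor:sub}(2) to $V_2$, conditionally on the spins of $V_1$.

In Case III, the components of $G-U_i$ are independent given the spins of $U_i$, and each is adjacent to at most two vertices of $U_i$. Let $B_v$ be the union of the components adjacent to $v$. Then $c_v\,\E D(S_v\mid U_i)\le c_vp_vD(B_v\mid U_i)\le D(B_v\mid U_i)$. Shearer's inequality gives $\sum_{v\in U_i}D(B_v\mid U_i)\le2D(V\mid U_i)$. \qed

\subsection{Proof of Lemma~\ref{lem:warm}}

Let $\Lambda^*=\max\{C_1,4/\delta^2\}$. A vertex with $\lambda_v>\Lambda^*$ is a leaf, and its neighbor has activity at most $\Lambda^*$. Call an edge \emph{mixed} if its ends have different rare spins. By \eqref{eq:ising},
\[
\mu(x)=\frac1Z\,b^{N(x)}\prod_{v:\,x_v=r_v}\lambda_v,
\]
where $N(x)$ counts the mixed edges with at least one rare end and the other edges with two rare ends.

Let $T=\lceil C\Lambda^*n\log(n/\eps)\rceil$ and $\tau=\eps/(4T)\le1/\Lambda^*$. With probability at least $1-\eps/2$, the following hold up to time $T$.
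\begin{enumerate}
\item[(a)] No update produces a spin whose conditional probability is at most $\tau$.
\item[(b)] Every vertex is updated. For every edge $uv$ with $\lambda_u\le\Lambda^*$, at some time $u$ is updated to its common spin and the next update in $\{u,v\}$ is at $v$.
\end{enumerate}
Indeed, (a) fails with probability at most $T\tau$. For (b), split the updates in $\{u,v\}$ into consecutive pairs. Each pair succeeds with conditional probability at least $\frac1{4(1+\Lambda^*)}$, and there are at least $T/(2n)$ pairs except with probability $\e^{-cT/n}$. A union bound finishes the estimate.

Assume (a) and (b). Every vertex that is rare in $X_T$ has $\lambda_v\ge\tau$. If $b\ge\tau^2$, then all $\lambda_v\le\e^{Jn}\le\tau^{-n}$. Using $Z\le\prod_v(1+\lambda_v)$, we get $\mu(X_T)\ge\tau^{Cn^2}$.

Suppose $b<\tau^2$. Leaves have $\lambda_v\le b^{-1/2}$, so $b\lambda_v\le\tau$ for all $v$. By (a), no vertex $v$ is updated to $r_v$ while a neighbor has spin $r_v$. After the two updates in (b), both ends of a mixed edge are therefore common and stay so. The ends of any other edge are never again both rare. Hence $N(X_T)=0$.

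Consider a leaf $v$ with $\lambda_v>1/\tau$. If its edge is not mixed, then by (a) it becomes rare at the update in (b) and stays rare. It thus contributes $\lambda_v$ to the weight of $X_T$ and a factor at most $2\lambda_v$ to $Z$. If its edge is mixed, it contributes a factor at most $1+b\lambda_v\le2$ to $Z$. Every other vertex contributes at least $\tau$ to the weight and at most $2/\tau$ to $Z$. So $\mu(X_T)\ge(\tau^2/2)^n$. \qed

\section{Lower Bounds}

We prove Theorem~\ref{thm:lower}. When $\beta=0$, the system is a hardcore model in which $v$ has fugacity $\lambda\gamma^{-\Delta_v}$. Moreover $|F_d'(\hat x_d)|=dR/(1+R)$, where $R(1+R)^d=\lambda\gamma^{-d-1}$.

\subsection{Dependence on $\gamma$}

Let $\lambda=\gamma^2$ and $\gamma\ge3$. Then $R\le\gamma^{1-d}$, so $|F_d'(\hat x_d)|\le d/(1+\gamma^{d-1})\le1/2$.

Let $v$ have degree $2$ and exactly one leaf neighbor $u$. The fugacities of $u$ and $v$ are $\gamma$ and $1$, and that of the other neighbor of $v$ is at most $1$. So the three events ``$u$ is occupied'', ``both are vacant'' and ``$v$ is occupied'' have probabilities proportional to $\gamma$, $1$ and $q$, for some $q\in[1/2,1]$.

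Let $f$ be the indicator of the last event and $p\le1/\gamma$ its probability. Then $\Ent_\mu f=p\log(1/p)$, while $\sum_{v'}\mu[\Ent_{v'}f]=p\log2$. This proves the bound on tensorization.

Next let $f$ take the values $1$, $\gamma/\log\gamma$ and $\gamma$ on the three events. Then $\mu[f]\le3$ and $\Ent_\mu f\ge\frac14\log\gamma-3\log3$. Every transition that changes $f$ enters or leaves the middle event, which has probability at most $1/\gamma$. Hence
\[
n\langle f,(I-P)\log f\rangle_\mu\le\frac1\gamma\Big(\frac\gamma{\log\gamma}\cdot\log\gamma+\gamma\log\log\gamma\Big)=1+\log\log\gamma .
\]
This proves part (1).

\subsection{Dependence on $\delta$}

Let $\gamma=s^2$ and $\lambda=s^6$. For $d=1$ we have $R\le s$, and for $d=2$ we have $R\le1/2$. So both gaps are at least $1/(s+1)$.

The cycle carries the hardcore model with fugacity $s^2$. At fugacity $\Lambda$ its transfer matrix has eigenvalues $(1\pm\sqrt{1+4\Lambda})/2$, so its partition function satisfies
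\[
2\Lambda^s\le Z(\Lambda)\le2\Lambda^s\e^{2s/\sqrt\Lambda}.
\]
Each of the two maximum independent sets thus has probability at least $1/(2\e^2)$. Let $z$ be the occupation vector, and let $N=2s-2\sum_iz_i$ be the number of edges with both ends vacant. Then $\E2^N=4^sZ(s^2/4)/Z(s^2)\le\e^4$, so $\E N\le6$.

Let $\phi(z)=\sum_i(-1)^i\,\mathbf 1[z_{i-1}=z_{i+1}=0]$. It has mean zero by symmetry, and it equals $\pm s$ on the maximum independent sets. So $\Var_\mu\phi\ge s^2/\e^2$.

Vacating an occupied site $i$ changes $\phi$ by $\mathbf 1[z_{i-2}=0]+\mathbf 1[z_{i+2}=0]$ in absolute value. The squares of these changes sum to at most $4N$. An update vacates an occupied site with probability $1/(1+s^2)$. Hence $n\langle\phi,(I-P)\phi\rangle_\mu\le24/s^2$, and the spectral gap is at most $24\e^2/(ns^4)$. This proves part (2). \qed

\appendix

\section{Mixing at the threshold}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
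Let $s=n^{-2}$, and suppose first that $\beta>0$. If $J\le s$, then $\varrho_d\le d\tanh(J/2)\le1/2$ for all $d<n$, and Theorem~\ref{thm:main} applies directly.

Otherwise consider the triple $(\e^s\beta,\e^s\gamma,\lambda)$. It has the same fields $\ell(k)$, and $J$ is replaced by $J-s$. For $y\ge0$ the function $\psi(y)$ increases with $J$, so the fixed point $y$ moves away from $0$, which decreases $h$. For fixed $y$,
\[
\partial_J\log h=\coth J-h\ge1-h .
\]
So the value of $h/(1-h)$ at the fixed point is multiplied by at most $\e^{-s}$. For $d\ge2$, the new gap is therefore at least $s/3$. If $d=1$ occurs in Condition~\ref{cond}, then so does $d=2$, and Lemma~\ref{lem:gap} shows that the gap for $d=1$ is at least $1/(1+\Lambda(2))\ge c/(2+\gamma)$. These estimates pass to the limit $\beta\to0$, so the same gaps hold for $\beta=0$.

Theorem~\ref{thm:main}(3) applies to the new triple. (If $\gamma\le1$, then $\e^s\gamma\le\e$, so isolated edges do not matter.) It gives approximate tensorization with constant $(n(2+\gamma))^C$. The two Gibbs distributions agree up to a factor $\e^{s|E|}\le\e$ at every point. Both sides of the tensorization inequality are infima of expectations of nonnegative functions $f\log(f/\varphi)-f+\varphi$. So the constant changes by a factor of at most $\e^2$.
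\end{proof}

\end{document}
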